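\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}

\title[Cohomology of moduli spaces of Real bundles]{Cohomology of Moduli Spaces of Real Vector Bundles\\ away from the Prime Two}
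\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Betti numbers, in every characteristic other than two, of the moduli spaces of stable Real bundles of coprime rank and degree over a curve with real points. We treat all odd ranks, the last open case in rank two, and a family of topological types in every even rank. None of these spaces has odd torsion.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sigma,\tau)$ be a \emph{real curve}, that is, a compact Riemann surface with an anti-holomorphic involution. We assume that its genus $g$ is at least two and that $\Sigma^\tau$ consists of $a\ge1$ \emph{real circles}. The curve is \emph{dividing} (or of type~I) if these circles separate it. A \emph{Real bundle} is a holomorphic vector bundle $E$ with an anti-holomorphic, fibrewise antilinear involution covering $\tau$. A real circle $C$ is \emph{even} ($w_C=0$) if the fixed subbundle $E^\tau$ is orientable over $C$, and \emph{odd} ($w_C=1$) otherwise. The $C^\infty$-\emph{type} of $E$ is the triple $\alpha=(r,d,w)$ formed with its rank and degree, and the only constraint is $\sum_C w_C\equiv d \bmod 2$. For coprime $r$ and $d$, the stable Real bundles of type $\alpha$ form a closed connected manifold $M(r,d,w)$ of dimension $r^2(g-1)+1$. These manifolds are the components of the real locus of the complex moduli space \cite{BHH,S}.

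Their mod $2$ Betti numbers were found by Liu--Schaffhauser \cite{LS} and Baird \cite{B1}. See \cite{DN} for recent work on the mod $2$ cohomology ring of the stack of all Real bundles. Less is known over a field $k$ of characteristic $\ne2$. Baird \cite[Theorem 1.2]{B3} proved that $H^*(M(2,d,w);k)$ is an exterior algebra with Poincar\'e polynomial $(1+t)^g(1+t^3)^{g-1}$, unless the curve is dividing and all circles are odd. In \cite{B4} he studied fixed determinant spaces, obtaining the Betti numbers in degrees below $g(r-1)-1$ for every rank, and in all degrees when $r=2$ and $g$ is odd.

We also use the real form of the Atiyah--Bott stratification \cite{AB}. In \cite{B3} the unstable strata contribute nothing. In higher rank they do contribute, and the stratification is not perfect. We regroup it into strata with two factors and show that the Gysin map of each is either injective or zero. (A similar vanishing is called antiperfection in \cite{HL}.) Vanishing is proved with Quot schemes. Injectivity needs the absence of torsion in a certain equivariant cohomology module, which we deduce from Poincar\'e duality.

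From now on $k$ is any field of characteristic $\neq2$, and $P_t$ is the Poincar\'e series over $k$. \emph{Tautological classes} are the restrictions of the Atiyah--Bott classes and their products (Section~\ref{stacks}). Put $\langle x\rangle=x-\lfloor x\rfloor$ and
\[
\Phi_r=\prod_{j=1}^r(1+t^{2j-1})^g\prod_{1\le j<r/2}(1-t^{4j})^{-2}.
\]

\begin{Theorem}\label{odd}
Let $r$ be odd and coprime to $d$, and choose $d_0$ with $2d_0\equiv d \bmod r$. For every $w$, the ring $H^*(M(r,d,w);\Z[\frac12])$ is torsion-free and consists of tautological classes. Its Poincar\'e polynomial is
\[
\sum_{\substack{r_1+\dots+r_n=r\\ r_i\ \mathrm{odd}}}
\frac{t^{(g-1)\sum_{i<j}r_ir_j}}{(-t)^{(n-1)/2}}\prod_{i=1}^n\Phi_{r_i}
\prod_{j=1}^{n-1}\frac{t^{2(r_j+r_{j+1})\langle-(r_1+\dots+r_j)d_0/r\rangle}}{1-t^{2(r_j+r_{j+1})}}.
\]
\end{Theorem}

The answer does not depend on $\tau$. In rank three it is
\[
(1+t)^g\,\frac{(1+t^3)^g(1+t^5)^g-t^{3g}(1+t)^{2g}}{(1-t^4)^2}.
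\]

Let $\T\cong(S^1)^g$ be the identity component of $\Pic^0(\Sigma)^\tau$. Its $r$-torsion subgroup $T_r$ acts on a fibre $M_\Lambda$ of the determinant map of $M(r,d,w)$. In rank two the action on cohomology is non-trivial in general \cite{B4}. In odd rank the theorem of Harder and Narasimhan \cite{HN} has a real analogue.

\begin{Corollary}\label{fixed}
In the situation of Theorem~\ref{odd}, suppose that $2r$ is invertible in $k$. Then $T_r$ acts trivially on $H^*(M_\Lambda;k)$, and $P_t(M_\Lambda)=P_t(M(r,d,w))/(1+t)^g$.
\end{Corollary}

For even $r$, put
\[
\Phi_{r,d}=\frac{\Phi_r}{1+t^{2r-1}}\quad(d\text{ odd}),\qquad
\Phi_{r,d}=\frac{\Phi_r}{1+t^{2r-1}}\cdot\frac{t^{r-1}+t^r}{1-t^{2r}}\quad(d\text{ even}).
\]

\begin{Theorem}\label{even}
Let $r$ be even and coprime to $d$. Suppose that exactly one circle is odd, and that $a\geq2$ if the curve is dividing. Then $H^*(M(r,d,w);\Z[\frac12])$ is torsion-free and consists of tautological classes. Its Poincar\'e polynomial is
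\[
\sum\frac{(-1)^{n-1}}{(-t)^{(\nu-1)/2}}\;t^{\sum_{i<j}(r_ir_j(g-1)+r_jd_i-r_id_j)}\prod_{i=1}^n\Phi_{r_i,d_i}.
\]
The sum is over all sequences $(r_1,d_1),\dots,(r_n,d_n)$ with total $(r,d)$ and positive even $r_i$, whose proper initial sums have slope greater than $d/r$. Here $\nu$ is the number of odd $d_i$.
\end{Theorem}

The next result settles the case left open in \cite{B3}, and so completes the list of Betti numbers of $M(2,d,w)$ for odd $d$.

\begin{Theorem}\label{two}
Let the curve be dividing, let $d$ be odd and let all circles be odd, so that $g$ is even. Put $Q(t)=\sum\binom gs t^{2i+3s}$, summed over $i,s\geq0$ with $i+s<g/2$. Then
\[
P_t(M(2,d,w))=(1+t)^g\Big(Q(t)+t^{3g-3}Q(t^{-1})+(2^{a-1}-1)\,t^{g-1}(1+t)^{g-1}\Big).
\]
In particular there is no odd torsion.
\end{Theorem}

For $a=1$, the second factor should be compared with Newstead's Betti numbers \cite{N} for framed flat $SU(2)$-connections in genus $g/2$.

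Our results do not cover even ranks $r\ge4$ with three or more odd circles, nor even ranks $r\geq4$ over a dividing curve with one real circle.

\section{Preliminaries}

\subsection{Stacks and tautological classes}\label{stacks}
Let $\fB_\alpha$ be the stack of Real bundles of type $\alpha$, and $\fX_\alpha$ its semistable locus. Open substacks of finite type are quotients of real algebraic manifolds by $GL_N(\R)$, and their cohomology is equivariant cohomology. Thom isomorphisms and proper push-forwards are therefore available. In any bounded range of degrees, $\fB_\alpha$ has the cohomology of a large open substack of finite type. Its homotopy type is the classifying space of the real gauge group, which is a component of the space of equivariant maps $\Sigma\to BU(r)$ \cite{B1,LS}. In the coprime case $\fX_\alpha\to M(r,d,w)$ has fibre $B\R^*$, and we identify the two cohomology rings.

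Coefficients are in $k$ unless stated otherwise. For $\xi\in H^1(X;\Z/2)$, we write $H^*(X;\xi)$ for cohomology in the associated sign local system.

A class is \emph{tautological} if it is pulled back from $\Map(\Sigma,BU)$. Such classes are defined for virtual bundles, hence for families of coherent sheaves. We use the following facts from \cite[Section~2]{AB}. The integral cohomology of $\Map(\Sigma,BU(r))$ is torsion-free and tautological. It surjects onto that of the space of based maps, and each component of the latter fibres over $U(r)^{2g}$ with fibre $\Omega_0U(r)$ and satisfies the Leray--Hirsch theorem.

\subsection{Two stratifications}\label{strat}
We shall remove strata one at a time. In each step $S$ is a smooth closed substack of a stack $U$, with normal bundle $N$. It parametrizes extensions $0\to A\to E\to B\to0$ with $A,B$ non-zero of types $\alpha',\alpha''$, and direct sum is a homotopy equivalence $\cA\times\cB\to S$. All $\Hom$ and $\Ext$ groups between Real bundles are real vector spaces. Put
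\[
c(\alpha',\alpha'')=-\chi(A,B)=r'r''(g-1)+r''d'-r'd''.
\]

\emph{Stratification} (H). Let $\fB_\alpha^{\le\mu}$ and $\fB_\alpha^{<\mu}$ be the open substacks where all Harder--Narasimhan slopes are $\le\mu$ or $<\mu$, respectively. For $\mu>d/r$, a bundle in $\fB_\alpha^{\le\mu}\setminus\fB_\alpha^{<\mu}$ has a largest subbundle $A$ of slope $\mu$. Fixing its type gives a stratum with
\[
\cA=\fX_{\alpha'},\qquad \cB=\fB_{\alpha''}^{<\mu},\qquad N=\Ext^1(A,B),\qquad \operatorname{rank}N=c(\alpha',\alpha'').
\]
We remove these strata in order of decreasing $\mu$, and then of decreasing $r'$. This leads from $\fB_\alpha$ to $\fX_\alpha$. Each $\fB_\alpha^{\le\mu}$ contains finitely many strata, and the codimensions tend to infinity with $\mu$.

\emph{Stratification} (F). This is a real version of the framing construction in \cite{MR}. Fix $p\notin\Sigma^\tau$ and put $\mu=d/r$. Let $\fP_\alpha\to\fX_\alpha$ be the bundle of complex lines $\ell\subset E_p$, and put $h=c_1(\ell)$. Semistable Real bundles of slope $\mu$ form an abelian category, so there is a smallest Real subbundle $A$ of slope $\mu$ with $\ell\subset A_p$. Let $\fY_\alpha$ be the open locus where $A=E$. The other strata have $\cA=\fY_{\alpha'}$ and $\cB=\fX_{\alpha''}$, and we remove them in order of increasing $r'$. Their normal bundles fit into
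\begin{equation}\label{normal}
0\to\Hom(A,B)\to\Hom_\C(\ell,B_p)\to N\to\Ext^1(A,B)\to0,
\end{equation}
so $\operatorname{rank}N=c(\alpha',\alpha'')+2r''$.

Let $\cQ$ be the stack of Real subsheaves $A\subset E$, with $A$ of type $\alpha'$ and $E$ of type $\alpha$. The quotient $B$ may have torsion. The stack $\cQ$ is smooth, and $q\colon\cQ\to\fB_\alpha$ is proper with relative tangent complex $R\Hom(A,B)$.

In a step of (H), $q$ identifies $q^{-1}(U)$ with $S$. In a step of (F), $B$ is locally free on $\cQ\times_{\fB_\alpha}U$, and $S$ is the locus $\ell\subset A_p$ in this stack. It is the transverse zero set of a section of $\Hom_\C(\ell,B_p)$. It maps properly and injectively to $U$. It is immersed because a map $A\to B$ that kills $\ell$ is zero, by the minimality of $A$. This also gives \eqref{normal}.

\section{Orientations of normal bundles}

For a family $E$ of Real bundles, let $o(E)$ be the first Stiefel--Whitney class of the real line bundle $\lambda(E)=\det R\Gamma(\Sigma,E)$. Let $\varepsilon_C(E)=w_1(E_x^\tau)$ for $x\in C$. Both classes are additive in $E$.

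\begin{Lemma}\label{deligne}
For families $A,B$ of ranks $r',r''$ we have $o(A^*)=o(A)$ and
\[
o(A\otimes B)=r''o(A)+r'o(B)+\sum_C\big(w_C(B)\varepsilon_C(A)+w_C(A)\varepsilon_C(B)\big).
\]
\end{Lemma}

\begin{proof}
Deligne \cite[Section~7]{D} identifies $\lambda((A-r')\otimes(B-r''))$ with the pairing $\langle\det A,\det B\rangle$, over any base and in particular over $\R$. The class $w_1\langle L,L'\rangle$ lives on a product, so it can be computed with one argument fixed at a time. If $L'=\mathcal O(D)$ is fixed, the pairing is the norm of $L|_D$. Each real point of $D$ on $C$ contributes $\varepsilon_C(L)$, and conjugate pairs contribute nothing. This proves the formula. The canonical bundle $K$ has $w=0$, so Serre duality gives $o(A)=o(A^*\otimes K)=o(A^*)$.
\end{proof}

In particular $o(E^*\otimes E)=0$, so $\fB_\alpha$ and $M(r,d,w)$ are orientable.

We treat Theorems~\ref{odd} and~\ref{even} together. In each setting we choose a local system $\xi$ on every $\fB_\alpha$, a set of \emph{admissible} types, and a parity $|\alpha|\in\{0,1\}$ for those types.

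\emph{Setting 1.} Put $\xi=(r+1)o+\sum_Cw_C\varepsilon_C$. A type is admissible if $w=0$, and $|\alpha|\equiv r \bmod 2$.

\emph{Setting 2.} Fix a real circle $C_1$, and assume that $a\ge2$ if the curve is dividing. Put $\xi=r\,o+\sum_Cw_C\varepsilon_C+\varepsilon_{C_1}$. A type is admissible if $r$ is even and $w_C=0$ for all $C\ne C_1$, and $|\alpha|\equiv d\bmod 2$.

We call an admissible type \emph{odd} or \emph{even} according to $|\alpha|$. Admissibility is preserved by sums and differences, and $\xi=0$ for odd types. Lemma~\ref{deligne} gives, in both settings,
\begin{equation}\label{add}
\xi(E)+o(A^*\otimes B)=\xi(A)+\xi(B).
\end{equation}
By additivity this also holds on $\cQ$. In both stratifications $w_1(N)=o(A^*\otimes B)$, so the Thom isomorphism reads
\begin{equation}\label{thom}
H^{*+\operatorname{rank}N}(U,U\setminus S;\xi)\cong H^*(\cA;\xi)\otimes H^*(\cB;\xi).
\end{equation}

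\begin{Lemma}\label{hecke}
Let $r\ge2$, and let $\mathcal L$ be the tensor product of $o$ with a rank one local system pulled back by the determinant map. Then $H^*(\fB_\alpha;\mathcal L)=0$.
\end{Lemma}

\begin{proof}
Suppose not. Among all types of rank $r$ and all such local systems, choose a non-zero group $H^i(\fB_\alpha;\mathcal L)$ with $i$ minimal. Fix $x\in C$, and let $\mathcal H$ be the stack of pairs $E'\subset E$ with $E/E'$ of length one at $x$. It is an $\R P^{r-1}$-bundle over the stack of the $E$ and also over the stack of the $E'$.

The map $H^i(\fB_\alpha;\mathcal L)\to H^i(\mathcal H;\mathcal L)$ is injective. Indeed, for odd $r$ the fibre is acyclic, and for even $r$ the kernel comes from $H^{i-r}(\fB_\alpha;\mathcal L\otimes\varepsilon_C)=0$.

On the other hand $o(E)=o(E')+w_1(E/E')$ and $\det E=(\det E')(x)$. So $\mathcal L$ is non-trivial on the fibres of the second projection. Their twisted cohomology is zero for even $r$, and is concentrated in degree $r-1$ for odd $r$. In the odd case $H^i(\mathcal H;\mathcal L)$ is a group of the kind under consideration, in degree $i-r+1<i$. Thus $H^i(\mathcal H;\mathcal L)=0$ in both cases, a contradiction.
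\end{proof}

\section{Real gauge groups}

This section computes the cohomology of the whole stack. The method is that of \cite{B1,B3}, and \cite{B4} contains related calculations in all ranks.

\begin{Theorem}\label{gauge}
\begin{enumerate}
\item If $\alpha$ is not admissible, then $H^*(\fB_\alpha;\xi)=0$.
\item In Setting 1, $P_t(\fB_\alpha;\xi)$ is $\Phi_r$ for odd $\alpha$ and $0$ for even $\alpha$.
\item In Setting 2, $P_t(\fB_\alpha;\xi)=\Phi_{r,d}$ for admissible $\alpha$. If $\alpha$ is even, then $H^*(\fB_\alpha;\xi)$ is free over $k[c_r(E_p)]$.
\item The untwisted ring $H^*(\fB_\alpha)$ is tautological for odd $\alpha$ in Setting 1, and for all admissible $\alpha$ in Setting 2.
\end{enumerate}
\end{Theorem}

For an invariant subcomplex $\Gamma\subset\Sigma$, let $\fB(\Gamma)$ be the relevant component of the space of equivariant maps $\Gamma\to BU(r)$.

\subsection{Real loop groups}
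We write $c_j$ for Chern classes at a point and $\bar c_j$ for their integrals over a circle. The space $BL_0U(r)$ is simply connected, with cohomology $k[c_1,\dots,c_r]\otimes\Lambda(\bar c_2,\dots,\bar c_r)$ \cite{B1}.

\begin{Lemma}[compare \cite{B2}]\label{loops}
Let $C\subset\Sigma$ be an invariant circle.
\begin{enumerate}
\item If $C$ is an even real circle, or has no real points, then $H^*(\fB(C))$ is free graded commutative on $c_{2j},\bar c_{2j}$ for $2j\le r$.
\item If $r$ is even and $C$ is an even real circle, then $H^*(\fB(C);\varepsilon_C)$ is free over $k[c_{2j}]_{2j\le r}\otimes\Lambda(\bar c_{2j})_{2j<r}$ on the Euler class $e$ and its integral $\bar e$.
\item If $C$ is an odd real circle, then $H^*(\fB(C);\varepsilon_C)=0$. If also $r$ is even, then $H^*(\fB(C))$ is free graded commutative on $c_{2j},\bar c_{2j}$ for $2j<r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $X$ be $BSO(r)$ or $BU(r)$, so that $H^*(X)$ is polynomial on a space $V$ of generators. Let $\sigma$ be an involution of $X$ acting linearly on $V$, with invariants $V^+$. The space of paths from $x$ to $\sigma x$ is a homotopy pull-back of the diagonal of $X$. Its Eilenberg--Moore spectral sequence has $E_2=S(V^+)\otimes\Lambda(\bar V^+)$. This is generated in columns $0$ and $-1$, so the sequence collapses.

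For a circle without real points, take $X=BU(r)$ and complex conjugation. For a real circle, take $X=BSO(r)$ and $\sigma$ the identity or a reflection. This gives the double cover of $\fB(C)$ defined by $\varepsilon_C$. In the case of an even circle and even $r$, the deck transformation negates $e$ and $\bar e$, and we have $c_r=\pm e^2$ and $\bar c_r=\pm2e\bar e$. Taking eigenspaces gives (1) and (2).

For an odd circle, rotation of $C$ is a circle action on $\fB(C)$ along whose orbits $\varepsilon_C$ is non-trivial. So the twisted cohomology vanishes, and (3) follows.
\end{proof}

\begin{Lemma}\label{fibre}
Let $K'$ be $BU(r)$, $BSU(r)$ or $BL_0U(r)$. Write $H^*(K')=S(V^+\oplus V^-)$, where $V^\pm$ are the eigenspaces of complex conjugation $\sigma$ on the generators above. Let $f\colon K\to K'$ be a map with a homotopy $\sigma f\simeq f$, such that $H^*(K)$ is free over $S(V^+)$. Then its homotopy fibre $F$ has, additively,
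\[
H^*(F)\cong\big(H^*(K)\otimes_{S(V^+)}k\big)\otimes\Tor^{S(V^-)}(k,k).
\]
Moreover $H^*(F)$ is generated by the images of $H^*(K)$ and $H^*(\Omega K')$, where $F\to\Omega K'$ is defined by the homotopy.
\end{Lemma}

\begin{proof}
Since $f^*V^-=0$, the displayed algebra is the Eilenberg--Moore $E_2$-term for $F$. The maps $f$ and $(1,\sigma)$ give a morphism from $f$ to the diagonal $K'\to K'\times K'$, whose homotopy fibre is $\Omega K'$. It sends $v\otimes1-1\otimes v$ to $v-\sigma v$. On $E_2$-terms it therefore maps $\Tor^{S(V^+\oplus V^-)}(k,k)$ onto the second factor. The spectral sequence for $\Omega K'$ collapses, by the known Betti numbers of $U(r)$ and $\Omega U(r)$. So both factors consist of permanent cycles, with the stated origin.
\end{proof}

\subsection{Proof of Theorem~\ref{gauge}}
\emph{Vanishing.} Lemma~\ref{hecke} covers even ranks in Setting 1, and odd ranks $r\geq3$ in Setting 2.

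Consider rank one in Setting 2. By Lemma~\ref{deligne}, tensoring with a fixed line bundle identifies $\xi$ with $o$ on a component where $C_1$ is the only odd circle. In rank one, $o$ vanishes only if the curve is dividing and all circles are odd (\cite[Theorem 4.15]{OT} and \cite[Lemmas 3.2 and 3.4]{B3}). Thus $\xi\ne0$. A non-trivial sign system on $\fB_\alpha\simeq(S^1)^g\times\R P^\infty$ is acyclic.

In the remaining non-admissible cases, $\xi$ is a sum of classes $\varepsilon_C$, at least one of which belongs to an odd circle. Cutting along $\Sigma^\tau$ shows that $\fB_\alpha\to\prod_C\fB(C)$ is pulled back from a fibration over the simply connected space $\prod_CBL_0U(r)$. So the cohomology of its fibre is a constant local system. Lemma~\ref{loops}(3) and the Serre spectral sequence now give
\begin{equation}\label{oddcircle}
H^*\Big(\fB_\alpha;\sum_{C\in\mathcal C}\varepsilon_C\Big)=0\quad\text{whenever $\mathcal C$ contains an odd circle.}
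\end{equation}

\emph{The other cases.} We build up $\Sigma$ from an invariant subcomplex containing a real point $x_0$. Each enlargement $\Gamma\subset\Gamma'$ gives a fibration $\fB(\Gamma')\to\fB(\Gamma)$. We check that tautological classes span the cohomology of each fibre, so that the Leray--Hirsch theorem applies. There are four kinds of enlargement.

(i) \emph{A pair of conjugate loops at $x_0$.} The fibre is $U(r)$.

(ii) \emph{An even real circle $C$, joined to $x_0$ by two conjugate arcs.} The fibre is that of $\fB(C)\to BU(r)$, and its map to $\Omega BU(r)$ is restriction to the loop formed by the arcs. By Lemmas~\ref{loops} and~\ref{fibre}, its cohomology is tautological and has the same Poincar\'e series as that of $U(r)$.

(iii) \emph{A final invariant disc with a real diameter, for odd $r$.} The fibre is $\Omega(SU(r)/SO(r))$. By Lemma~\ref{fibre}, $H^*(SU(r)/SO(r))$ is exterior on generators of degrees $5,9,\dots,2r-1$, pulled back from generators of $H^*(SU(r))$. Compare the Eilenberg--Moore spectral sequences of the two loop spaces. It follows that $H^*(\Omega SU(r))$ surjects onto the cohomology of the fibre, which has series $\prod_{j<r/2}(1-t^{4j})^{-1}$. These classes are tautological by Section~\ref{stacks}.

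(iv) \emph{A final annulus around a non-separating invariant circle $C_0$, as in Lemma~\ref{loops}(1).} The fibre is that of $\fB(C_0)\to BL_0U(r)$. By Lemma~\ref{fibre} its cohomology is a quotient of $H^*(L_0U(r))$, with series
\[
\prod_{j\le r,\ j\text{ odd}}(1+t^{2j-1})\prod_{j<r/2}(1-t^{4j})^{-1}.
\]
Here $L_0U(r)\cong U(r)\times\Omega_0U(r)$ parametrizes regluings of a complex bundle along $C_0$. Since $C_0$ is non-separating, this is the restriction of the fibration in Section~\ref{stacks} to one factor $U(r)$. So its cohomology is tautological.

In Setting 1, with $\alpha$ odd, start from $\fB(x_0)=BO(r)$. Its cohomology is $k[c_{2j}]_{2j<r}$. The complement of an invariant disc retracts equivariantly onto a graph obtained from $x_0$ by $g$ steps of kinds (i) and (ii). Finish with step (iii). The product of the series is $\Phi_r$.

In Setting 2, the hypothesis on the curve provides a non-separating circle $C_0$ disjoint from $C_1$. Take another real circle if there is one, and an invariant circle without real points otherwise. The complement of an annulus around $C_0$ retracts onto a graph obtained from $C_1$ by $g-1$ steps of kinds (i) and (ii). (In both settings the number of steps follows from $\chi(\Sigma/\tau)=1-g$.) Finish with step (iv). Then $H^*(\fB_\alpha;\xi)$ is the tensor product of $H^*(\fB(C_1);\xi)$ with the cohomology of the fibres, as a module over $H^*(\fB(C_1))$. The same holds without $\xi$. Lemma~\ref{loops} gives the remaining assertions. \qed

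\subsection{Push-forward from the Quot stack}
If $\alpha'$ and $\alpha''$ are both odd, then \eqref{add} gives a push-forward $q_!\colon H^*(\cQ)\to H^*(\fB_\alpha;\xi)$ of degree $c(\alpha',\alpha'')$.

\begin{Lemma}\label{push}
In this situation $q_!\gamma=0$ for every polynomial $\gamma$ in tautological classes of $A$ and $B$.
\end{Lemma}

\begin{proof}
The type $\alpha$ is even, so in Setting 1 the target is zero. Consider Setting 2, and write $r=2m$. The Betti numbers in Theorem~\ref{gauge} do not depend on $k$, so the target has no odd torsion and we may take $k=\Q$. By Theorem~\ref{gauge}(3), multiplication by the Euler class at a point of $C_1$ embeds the target in $H^*(\fB_\alpha)$.

For $n\in\Z^m$ with $\sum n_i=d/2$, consider the family $E=\bigoplus_i(L_i\oplus\tau^*\bar L_i)$ over
\[
\mathfrak T_n=\prod_i\big(\Pic^{n_i}(\Sigma)\times BS^1\big).
\]
We claim that restriction to all the $\mathfrak T_n$ together is injective on $H^*(\fB_\alpha)$. By Theorem~\ref{gauge}(4), this ring is generated by the K\"unneth components of $\mathrm{ch}_j(E)$ for $j\le r$. Only components along the $(-1)^j$-eigenspace of $\tau$ on $H_*(\Sigma)$ can be non-zero. Let $x_i$ and $u_i(\delta)$ be the components of $c_1(L_i)$ along a point and along $\delta\in H_1(\Sigma)$. Up to non-zero constants, the generators of positive degree restrict to
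\[
\sum_i x_i^{j}\ \ (j\text{ even}),\qquad \sum_i x_i^{j-1}u_i(\delta),\qquad \sum_i n_ix_i^{j-1}+\text{nilpotents}\ \ (j\ge3\text{ odd}).
\]
These expressions are polynomial in $n$, and the integer points are Zariski dense in the hyperplane $\sum n_i=d/2$. By Vandermonde determinants, the even generators are algebraically independent modulo nilpotents. Likewise the odd generators, with $\delta$ running through bases of the eigenspaces, are linearly independent over the rational functions of $x$ and $n$. So the free graded commutative algebra on the generators injects, which proves the claim.

Each $\mathfrak T_n$ maps into an open substack of finite type. Over this substack the torsion of $B$ has bounded length. So $\cQ$ is covered there by finitely many open sets, on each of which $B$ is locally free at some non-real point $p$. On such a set $c_r(E_p)=c_{r'}(A_p)c_{r''}(B_p)=0$, because $c_{r'}(A_p)=\pm e^2=0$ by Lemma~\ref{loops}(3). Thus $c_r$ is nilpotent on this part of $\cQ$, and a power of $c_r$ kills $q_!\gamma$ on $\mathfrak T_n$. But there $c_r=\pm\prod x_i^2$ is not a zero divisor. Hence $q_!\gamma$ vanishes on every $\mathfrak T_n$, and so it is zero.
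\end{proof}

\section{The recursion}\label{recursion}

Introduce symbols $y^\alpha$, for admissible $\alpha$, with $y^{\alpha'}y^{\alpha''}=t^{r''d'-r'd''}y^{\alpha'+\alpha''}$. For a stack $\mathcal X$ over $\fB_\alpha$ put
\[
[\mathcal X]=\big(\sqrt{-1}\,t^{-1/2}\big)^{|\alpha|}\,t^{-r^2(g-1)/2}\,P_t(\mathcal X;\xi)\,y^\alpha .
\]
Let a bar denote the anti-automorphism that inverts $t^{1/2}$, conjugates $\sqrt{-1}$ and fixes each $y^\alpha$. It is defined on expressions whose coefficients are rational in $t^{1/2}$. Put $b_\alpha=[\fB_\alpha]$. Substituting $t^{-1}$ in the series of Theorem~\ref{gauge} shows that
\begin{equation}\label{bar}
\bar b_\alpha=-b_\alpha .
\end{equation}
Define elements $x_\alpha$ recursively by
\begin{equation}\label{HN}
b_\alpha=\sum x_{\alpha_1}\cdots x_{\alpha_n},
\end{equation}
summed over decompositions $\alpha=\sum\alpha_i$ with strictly decreasing slopes.

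For any decomposition of a type of slope $\mu$, put $\delta_j=\sum_{i\le j}(d_i-\mu r_i)$ for $0<j<n$. Then
\begin{equation}\label{exp}
\sum_{i<j}(r_jd_i-r_id_j)=\sum_{j=1}^{n-1}(r_j+r_{j+1})\delta_j .
\end{equation}
So sums over decompositions with all $\delta_j\geq0$ converge $t$-adically. Part (1) of the next lemma is the inversion of Zagier, Laumon--Rapoport and Reineke \cite{Z,LR,R}.

\begin{Lemma}\label{invert}
Fix $\mu$, and let $X=1+\sum x_\alpha$, summed over admissible types of slope $\mu$.
\begin{enumerate}
\item We have $x_\alpha=\sum(-1)^{n-1}b_{\alpha_1}\cdots b_{\alpha_n}$, summed over decompositions with all $\delta_j>0$. The coefficient of $y^\alpha$ is a rational function.
\item We have $\bar X=X^{-1}$.
\item Let $X'$ be obtained from $X$ by the substitution $y^\alpha\mapsto t^{2r}y^\alpha$. Define $Y=\sum Y_\alpha$ by $X-X'=(1-t^2)YX'$. Then $\bar Y_\alpha=-t^{2-2r}Y_\alpha$.
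\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Substitute \eqref{HN} into the right side. A word in the $x$'s appears once for each way of cutting it into blocks. A cut is allowed at $j$ if $\delta_j>0$, and is forced if the slope does not decrease at $j$. The signs cancel unless the allowed and forced positions coincide. If some $\delta_j>0$, the first maximum is allowed but not forced. So both sets must be empty, and this happens only for a word of length one.

Now fix the ranks $r_i$ and the parities of the $d_i$. Each $\delta_j$ then runs independently over the positive part of a coset of $2\Z$. By \eqref{exp} the sum is a product of geometric series.

(2) For $c\in\Q$ and $s>0$, inverting $t$ in the rational function $\sum_{\delta\in c+2\Z,\,\delta>0}t^{s\delta}$ gives $-\sum_{\delta\in-c+2\Z,\,\delta\ge0}t^{s\delta}$. Reversing a decomposition negates the $\delta_j$. With \eqref{bar}, this shows that
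\[
\bar x_\alpha=\sum(-1)^nb_{\alpha_1}\cdots b_{\alpha_n},\qquad\text{summed over all }\delta_j\ge0.
\]
Cutting at the positions where $\delta_j=0$ identifies this with the term of type $\alpha$ in $\sum_{i\geq0}(1-X)^i=X^{-1}$.

(3) Symbols of the same slope commute, so $(1-t^2)Y=X/X'-1$. By (2), the bar of $X/X'$ is obtained from $X/X'$ by $y^\alpha\mapsto t^{-2r}y^\alpha$. Compare coefficients.
\end{proof}

\section{Proofs of Theorems \ref{odd} and \ref{even} and Corollary \ref{fixed}}

Let $\mathcal X$ be a stack over $\fB_\alpha$. A \emph{rotating family} in $\mathcal X$ is a family over a finite complex $K$, with an action of $S^1$ by automorphisms whose weights on the underlying bundle $E$ are $\pm1$. It defines a map $K\times BS^1\to\mathcal X$. We say that $H^*(\mathcal X;\xi)$ is \emph{detected} if each non-zero class has non-zero pull-back along some such map.

\begin{Proposition}\label{main}
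Let $\mathcal X$ be any of the finite type stacks obtained in the course of (H) or (F), including $\fX_\alpha$, $\fP_\alpha$ and $\fY_\alpha$.
\begin{enumerate}
\item If $\alpha$ is not admissible, then $H^*(\mathcal X;\xi)=0$.
\item If $\alpha$ is odd, then $H^*(\mathcal X)$ is generated by tautological classes, together with $h$ in case (F).
\item If $\alpha$ is even, then $H^*(\mathcal X;\xi)$ is detected.
\item If $\alpha$ is admissible, then $[\fX_\alpha]=x_\alpha$ and $[\fY_\alpha]=Y_\alpha$.
\end{enumerate}
\end{Proposition}

We argue by induction on $r$, and assume the proposition in smaller ranks until its proof is complete. It then applies to the factors $\cA$ and $\cB$ of every stratum. In particular, by \eqref{thom}, removing a stratum does not change the cohomology unless $\alpha'$ and $\alpha''$ are both admissible. With Theorem~\ref{gauge}(1), this proves (1).

\begin{Lemma}\label{gysin}
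Let $\alpha'$ and $\alpha''$ be admissible. If both are odd, the Gysin map $H^*(U,U\setminus S;\xi)\to H^*(U;\xi)$ is zero. Otherwise its composite with restriction to $S$ is injective.
\end{Lemma}

\begin{proof}
Suppose both are odd. By induction, every class on $S$ is a polynomial in tautological classes of $A$ and $B$, and in $h$ in case (F). In case (H) its Gysin image is the restriction of a class $q_!\gamma$. In case (F), first push it forward to $\cQ\times_{\fB_\alpha}U$. This multiplies it by the top Chern class of $\Hom_\C(\ell,B_p)$, which is a polynomial of the same kind. The Gysin image is therefore a sum of terms $h^jq_!\gamma$. In both cases it vanishes by Lemma~\ref{push}.

Suppose that $\alpha''$ is even. The argument for even $\alpha'$ is the same. The composite is multiplication by the twisted Euler class $e(N)$. Given $\gamma\ne0$ in $H^*(\cA;\xi)\otimes H^*(\cB;\xi)$, induction provides a rotating family in $\cB$ such that $\gamma$ is non-zero on $\cA\times K\times BS^1$. By the descriptions of $N$ in Section~\ref{strat}, the circle acts on $N\otimes\C$ with weights $\pm1$. So on this space $e(N)$ is, up to sign, a monic polynomial in the generator of $H^2(BS^1)$. As in \cite[Section~13]{AB}, it is not a zero divisor.
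\end{proof}

A stratum of codimension $c$ therefore satisfies
\[
P_t(U;\xi)=P_t(U\setminus S;\xi)+\kappa\,t^cP_t(\cA;\xi)P_t(\cB;\xi),
\]
where $\kappa=-t^{-1}$ if both types are odd and $\kappa=1$ otherwise. In the notation of Section~\ref{recursion}, this says that $[U]-[U\setminus S]$ equals $[\cA][\cB]$ in case (H), and $t^{2r''}[\cA][\cB]$ in case (F).

Iterating (H) shows that the elements $[\fX_\alpha]$ satisfy \eqref{HN}. Since $[\fP_\alpha]=\frac{1-t^{2r}}{1-t^2}[\fX_\alpha]$, iterating (F) gives the equation defining $Y$. This proves (4).

If $\alpha$ is odd, then no stratum has two odd factors, so all the restriction maps are onto. Thus (2) follows from Theorem~\ref{gauge}(4) and the projective bundle theorem.

It remains to prove (3). The key case is the following.

\begin{Lemma}\label{duality}
If $\alpha$ is even, then $H^*(\fY_\alpha;\xi)$ is detected.
\end{Lemma}

\begin{proof}
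Let $Z$ parametrize pairs $(E,v)$ with $0\ne v\in E_p$ and $(E,\C v)\in\fY_\alpha$. A Real endomorphism of $E$ that kills $v$ is zero, because its kernel has slope $\mu$. So these pairs have no automorphisms. Scaling $v$ defines an action of $S^1$, and $\fY_\alpha$ is homotopy equivalent to the homotopy quotient of $Z$.

The space $Z$ is a closed manifold (compare \cite{MR}). To see this, write the complex semistable stack as $[R/GL_n]$, where $R$ is smooth and has a projective good quotient. Let $V\to R$ be the bundle with fibre $E_p\oplus E_{\tau p}$. Scalars contract $V$ to its zero section, so the GIT quotient of $V$ for the determinant character is projective. One-parameter subgroups with a limit in $R$ correspond to filtrations by subbundles of slope $\mu$. The numerical criterion \cite{K} then shows that stability and semistability both mean that no proper subbundle of slope $\mu$ contains the two vectors. The quotient is thus a smooth projective variety defined over $\R$, and $Z$ is a union of components of its real locus. It has dimension $D=r^2(g-1)+2r$, and it is orientable by Lemma~\ref{deligne}.

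Hence $H=H^*(\fY_\alpha;\xi)$ is a finitely generated $k[h]$-module. Let $P$ be its Poincar\'e series, and $P_{\rm tor}$ that of its torsion submodule. The quotient $Z_n=(Z\times S^{2n+1})/S^1$ is a closed orientable manifold of dimension $D+2n$. For large $n$, its Gysin sequence gives
\[
P_t(Z_n;\xi)=(1-t^{2n+2})P+(1+t)\,t^{2n+1}P_{\rm tor}.
\]
The left side is invariant under $f(t)\mapsto t^{D+2n}f(t^{-1})$, by Poincar\'e duality. Part (4) and Lemma~\ref{invert}(3) give $P(t^{-1})=-t^{2-D}P(t)$, so the first term on the right is invariant too. Hence so is the second term. But for large $n$ it lies entirely above the middle dimension. Therefore $P_{\rm tor}=0$.

Suppose that $\lambda\in S^1\setminus\{\pm1\}$ fixes the point $(E,v)$. Then $\varphi v=\lambda v$ for a Real automorphism $\varphi$. The endomorphism $\varphi^2-2\operatorname{Re}(\lambda)\varphi+1$ kills $v$, so it vanishes. Thus $J=(\varphi-\operatorname{Re}\lambda)/\operatorname{Im}\lambda$ satisfies $J^2=-1$ and $Jv=\sqrt{-1}\,v$. The automorphisms $\cos\theta+J\sin\theta$ show that the whole circle fixes $(E,v)$.

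It follows that the fixed set $Z^{S^1}$ is a rotating family in $\fY_\alpha$, and that all other stabilizers equal $\{\pm1\}$. So the localization theorem holds over $k$: the kernel of $H\to H^*(Z^{S^1}\times BS^1;\xi)$ is $h$-torsion. Hence this kernel is zero.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{main}]
Let $\alpha$ be even. We claim that if $H^*(U\setminus S;\xi)$ is detected, then so is $H^*(U;\xi)$. It suffices to treat a non-zero class that vanishes on $U\setminus S$. By Lemma~\ref{gysin}, such a class exists only if both factors are even, and its restriction to $S$ is non-zero.

This restriction is non-zero on the pull-back to $K_1\times BS^1\times K_2\times BS^1$, for some rotating families in $\cA$ and $\cB$. Indeed, $\cA$ and $\cB$ are detected, and $e(N)$ remains a non-zero-divisor on this product by the proof of Lemma~\ref{gysin}. So the class is non-zero on $K=K_1\times\C P^n\times K_2\times\C P^n$ for large $n$. With the diagonal circle action, the direct sum is a rotating family over $K$. This proves the claim.

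Start from Lemma~\ref{duality} and restore the strata of (F). We find that $H^*(\fP_\alpha;\xi)$ is detected. It contains $H^*(\fX_\alpha;\xi)$, and rotating families in $\fP_\alpha$ project to $\fX_\alpha$, so $H^*(\fX_\alpha;\xi)$ is detected. Restoring the strata of (H) completes the proof of (3).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{odd} and~\ref{even}]
For Theorem~\ref{odd}, tensor with a fixed Real line bundle to arrange that $w=0$ and $d=2d_0$. This is possible because $r$ is odd. Then $\alpha$ is an odd type in Setting 1. In Theorem~\ref{even}, it is an odd type in Setting 2. In both cases $\xi=0$.

Proposition~\ref{main} shows that the cohomology is tautological over every $k$, and that $[\fX_\alpha]$ is given by Lemma~\ref{invert}(1). The Betti numbers do not depend on $k$, so the statements over $\Z[\frac12]$ follow.

Undoing the normalization gives the formula of Theorem~\ref{even}. In Setting 1 only odd ranks occur, so $n$ is odd. There $\delta_j$ runs over $2\langle-(r_1+\dots+r_j)d_0/r\rangle+2\Z_{\ge0}$, and summing with \eqref{exp} gives the formula of Theorem~\ref{odd}.
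\end{proof}

\begin{proof}[Proof of Corollary~\ref{fixed}]
We may assume that $k$ contains the $r$th roots of unity. We have $M(r,d,w)\cong M_\Lambda\times_{T_r}\T$ \cite[Section~6]{B3}. A character $\chi\ne1$ of $T_r$ defines a local system of odd order on each component of $\Pic(\Sigma)^\tau$, which we pull back by the determinant. We must show that $H^*(M(r,d,w);\chi)=0$. On each stratum $\chi$ restricts to $\chi\boxtimes\chi$. By the induction used for Proposition~\ref{main}(1), it is enough to show that $H^*(\fB_\beta;\xi\otimes\chi)=0$ for every type $\beta$ in Setting 1.

For even rank this is Lemma~\ref{hecke}. For odd rank $s$, choose an invariant graph $\Gamma\supset\Sigma^\tau$ whose complement is a pair of conjugate discs. The fibration $\fB_\beta\to\fB(\Gamma)$ has the simply connected fibre $\Omega_0U(s)$, and is pulled back from $BL_0U(s)$. So the local system descends, and it suffices to prove vanishing on $\fB(\Gamma)$. This space fibres over $\fB(\Sigma^\tau)$ with fibre $U(s)^g$. The fundamental group of the base is a $2$-group, so $\chi$ is non-trivial on the fibre. The twisted cohomology of the fibre is therefore zero.
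\end{proof}

\section{Proof of Theorem \ref{two}}

Let $\alpha$ be as in the theorem, and let $\Sigma_0$ be one half of $\Sigma$. Let $U_n\subset\fB_\alpha$ be the locus where all line subbundles have degree at most $(d-1)/2+n$. Thus $U_0=\fX_\alpha$ and $U_\infty=\fB_\alpha$. The stratum $U_{n+1}\setminus U_n$ has codimension $g+2n$ and an orientable normal bundle. It has $2^{a-1}$ components, each with the cohomology of $(S^1)^{2g}$ \cite[Section~3]{B3}.

The group $\Pi=\pi_0(\Pic^0(\Sigma)^\tau)\cong(\Z/2)^{a-1}$ acts on cohomology by tensor product, and permutes these components simply transitively. So for each character $\eta$ of $\Pi$,
\begin{equation}\label{eta}
P_t(U_{n+1},U_n)_\eta=t^{g+2n}(1+t)^{2g}.
\end{equation}

For $p$ in the interior of $\Sigma_0$ and a line $\ell\subset E_p$, let $E_\ell\subset E$ be the sheaf of sections with value in $\ell$ at $p$ and in the conjugate line at $\tau p$. Fix a real point $x_0$. If $E\in U_n$, then $E_\ell(x_0)\in U_{n+1}$. This gives a Hecke correspondence
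\[
U_n\times\operatorname{int}\Sigma_0\xleftarrow{\ \pi\ }\mathcal P\xrightarrow{\ \phi\ }U_{n+1},
\]
where $\pi$ is a $\C P^1$-bundle. In this section $h$ denotes half the Euler class of its vertical tangent bundle.

\subsection{Non-trivial characters}

\begin{Lemma}\label{invariant}
The image of $H^*(U_{n+1})\to H^*(U_n)$ is fixed pointwise by $\Pi$.
\end{Lemma}

\begin{proof}
For $y\in H^*(U_{n+1})$, the restriction of $\pi_!(h\,\phi^*y)$ to $U_n\times\{p\}$ does not depend on $p$. We show that it equals the pull-back of $y$ under $E\mapsto E(x_0-x)$, for every real point $x$. This proves the lemma, since the bundles $\mathcal O(x_0-x)$ generate $\Pi$.

We may check this on compact families, after passing to the double cover that orients $E_x^\tau$. A metric then makes $E_x^\tau$ a complex line, which singles out a non-real line $\ell\subset E_x$. Extend it continuously to nearby $p$, obtaining a section $s$ of $\pi$. As $p\to x$, the two linear conditions defining $E_\ell$ remain independent, so $E_\ell\to E(-x)$. The pull-back in question is therefore $s^*\phi^*y=\pi_!([s]\,\phi^*y)$. Finally $[s]=h\pm e(E_x^\tau)$, and this Euler class vanishes by \eqref{oddcircle}.
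\end{proof}

Let $\eta\ne1$ and $P_n=P_t(U_n)_\eta$. By the lemma, the long exact sequences of the pairs split into short ones. With \eqref{eta} this gives $tP_n+P_{n+1}=t^{g+2n}(1+t)^{2g}$. In particular $t^{-n}P_n\to0$, so
\begin{equation}\label{nontriv}
P_0=\sum_{n\ge0}(-1)^nt^{g+n-1}(1+t)^{2g}=t^{g-1}(1+t)^{2g-1}.
\end{equation}
This has degree less than $4g-3$. So the top class of $M(2,d,w)$ is $\Pi$-invariant, and $H^*(U_0)^\Pi$ satisfies Poincar\'e duality.

\subsection{The trivial character}
Let $W_n$ be the quotient of $U_n$ by the stack of Real line bundles of degree zero. It parametrizes the projective bundles $\mathbb P(E)$. On an orbit of $\T$ the determinant is the doubling map, so Leray--Hirsch gives $H^*(U_n)^\Pi\cong H^*(\T)\otimes H^*(W_n)$, and similarly for pairs. Hence $P_t(W_0)$ is palindromic of degree $3g-3$, and $P_t(W_{n+1},W_n)=t^{g+2n}(1+t)^g$. In particular,
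\begin{equation}\label{top}
H^j(W_n)=0\qquad\text{for }j>\max(3g-3,\,2g+2n-2).
\end{equation}

The spaces $\fB(C)$ are acyclic by Lemma~\ref{loops}(3), and $\fB_\alpha\to\prod_C\fB(C)$ has constant fibre cohomology. Its fibre is a component of $\Map_*(\Sigma_0/\partial\Sigma_0,BU(2))$. Removing the factor $H^*(\T)$ gives, over $\Z[\frac12]$,
\[
H^*(W_\infty)\cong H^*\big(\Map_*(\Sigma_0/\partial\Sigma_0,BSU(2))\big).
\]
This mapping space fibres over $SU(2)^g$ with fibre $\Omega SU(2)$. The class $c=c_2-c_1^2/4$ of the universal bundle is canonically trivial along $\partial\Sigma_0$, again by acyclicity. Write
\[
c=z\otimes\omega+\sum_{j=1}^g\psi_j\otimes\theta_j,
\]
where $\omega$ and the $\theta_j$ are bases of $H^2(\Sigma_0,\partial\Sigma_0)$ and $H^1(\Sigma_0,\partial\Sigma_0)$. Let $\mathfrak m$ be the ideal generated by the $\psi_j$. As in \cite[Section~2]{AB}, $H^*(W_\infty)$ has a basis $\zeta_i\psi_I$, with $i\ge0$ and $I\subset\{1,\dots,g\}$, where rationally $\zeta_i\equiv z^i/i!$ modulo $\mathfrak m$. Its Poincar\'e series is $(1+t^3)^g/(1-t^2)$, in agreement with \cite[Theorem 5.1]{B3}.

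\begin{Lemma}\label{upper}
The Poincar\'e polynomial of the image of $H^*(W_\infty)\to H^*(W_0)$ is at most $Q(t)$, coefficient by coefficient.
\end{Lemma}

\begin{proof}
Let $\mathcal I_n$ be the kernel of $H^*(W_\infty)\to H^*(W_n)$. The Hecke correspondence descends to the $W_n$. Let $\theta_j^*\in H^1(\Sigma_0)$ be the basis dual to the $\theta_j$, and let $T_jy$ be the coefficient of $\theta_j^*$ in $\pi_!\phi^*y$. Then $T_j\mathcal I_{n+1}\subset\mathcal I_n$.

The operators $T_j$ are defined over $\Z[\frac12]$, and we may compute them rationally. Over $\Sigma_0$, the quotient $E/E_\ell$ is the line bundle $E_p/\ell$ supported on the diagonal $\Delta$. The normal bundle of $\Delta$ is trivial, so Riemann--Roch gives $\phi^*c=c+h[\Delta]$. That is,
\[
\phi^*z=z+h,\qquad \phi^*\psi_j=\psi_j\pm h\theta_j^*.
\]
Moreover $\pi_!h=1$ and $h^2=-c(E_p)\in\mathfrak m\otimes H^1(\Sigma_0)$. Products of classes in $H^1(\Sigma_0)$ vanish. Expanding $\phi^*(z^i\psi_I)$ therefore shows that $T_j\mathfrak m^s\subset\mathfrak m^{s-1}$, and that $T_j$ induces $\pm\partial/\partial\psi_j$ on the associated graded ring. This description passes to $k$.

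Let $|I|=s$ and $i+s\ge g/2$. The class $\zeta_i\psi_1\cdots\psi_g$ has degree $2i+3g$, so it lies in $\mathcal I_{g-s}$ by \eqref{top}. Applying $T_j$ for each $j\notin I$ produces an element of $\mathcal I_0$ congruent to $\pm\zeta_i\psi_I$ modulo $\mathfrak m^{s+1}$. Hence $H^*(W_\infty)/\mathcal I_0$ is spanned by the $\zeta_i\psi_I$ with $i+|I|<g/2$.
\end{proof}

The Poincar\'e series of $H^*(W_\infty,W_0)$ is at most $t^g(1+t)^g/(1-t^2)$. Expanding binomially gives
\[
\frac{(1+t^3)^g-t^g(1+t)^g}{1-t^2}=\sum_{s=0}^g\binom gs\frac{t^{3s}-t^{g+s}}{1-t^2}=Q(t)-t^{3g-2}Q(t^{-1}).
\]
Since $Q$ has degree $3g/2-3$, the right side agrees with $Q$ in degrees up to $3g/2$. In these degrees the image in Lemma~\ref{upper} is therefore also at least $Q$. Equality follows, and it forces $H^j(W_\infty,W_0)\to H^j(W_\infty)$ to be injective for $j\le3g/2$.

So $H^j(W_\infty)\to H^j(W_0)$ is onto for $j<3g/2$, and the Betti numbers of $W_0$ in that range are the coefficients of $Q$. By duality,
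\[
P_t(W_0)=Q(t)+t^{3g-3}Q(t^{-1}).
\]
Multiply by $(1+t)^g$ and add \eqref{nontriv} for each of the $2^{a-1}-1$ non-trivial characters. This proves Theorem~\ref{two}. \qed

\end{document}
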